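# A short proof of the Pfaffian formula for diagonally symmetric alternating sign matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Behrend–Fischer–Koutschan Pfaffian formulae for diagonally symmetric alternating sign matrices. We weight the matrices by the two denominators that occur in the answer. The proof then rests on two polynomial identities and ends by taking a coefficient. It also gives a formula for the full five-statistic generating function, which was previously determined only in special cases.

## 1. The theorem and what is new

An *alternating sign matrix* is a square matrix with entries $0,\pm1$ in which the nonzero entries of each row and column alternate in sign and sum to $1$. A *DSASM* is a symmetric alternating sign matrix. For a DSASM $A$, let $R(A)$ count the nonzero entries above the diagonal, let $S(A)$ count the nonzero diagonal entries, and let $T(A)$ be the column of the $1$ in the first row. Put
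$$X_n(t)=\sum_{A\in\mathrm{DSASM}(n)}r^{R(A)}s^{S(A)}t^{T(A)}.$$
Define
$$a(u,v)=1-uv,\qquad b(u,v)=(1-ru)(1-rv)-uv,$$
$$f(u,v)=\frac{v-u}{a(u,v)}\left(s^2+\frac{r(1+u)(1+v)}{b(u,v)}\right)=\sum_i f_i(v)u^i=\sum_{i,j}f_{ij}u^iv^j.$$
Throughout, $\epsilon\in\{0,1\}$ is the parity of $n$, and an empty Pfaffian equals $1$.

**Theorem 1** (Behrend, Fischer and Koutschan [2, Theorems 4.1 and 4.3, Corollary 4.2]).

**(a)** For $n\ge1$,
$$X_n(1)=s^\epsilon\operatorname*{Pf}_{\epsilon\le i<j\le n-1}(f_{ij}).$$
In particular, the number of $n\times n$ DSASMs is
$$\operatorname*{Pf}_{\epsilon\le i<j\le n-1}\left((j-i)\sum_{k=0}^i\frac{3-\delta_{k,0}}{i+j-2k}\binom{i+j-2k}{i-k}\right).$$

**(b)** Let $n\ge2$ and $v=(t-1)/(rt)$. Let $\Pi_n(v)$ be the first Pfaffian in (a) with each $f_{i,n-1}$ replaced by $f_i(v)$. Then
$$(t-1+rt)(t-1)^{n-1}X_n(t)=st\bigl((t-1)^n+\epsilon r^nt^n\bigr)X_{n-1}(1)+r^ns^\epsilon t^{n+1}\Pi_n(v).$$

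### Previous work

To my knowledge, the only earlier proof is that of [2]. It has four stages.

1. A six-vertex model is introduced, with trigonometric weights depending on an auxiliary parameter $q$. The Yang–Baxter and reflection equations are quoted to show that its partition function is symmetric.
2. Three reduction formulae and interpolation give a multivariate Pfaffian, first for even and then for odd $n$.
3. The partition function is related to $X_n(t)$ by parametrizing $r$ and $t$ in terms of $q$ and a spectral parameter.
4. At the required point the Pfaffian formula reads $0/0$. A general limit theorem for Pfaffians is proved and combined with a Möbius substitution to produce $f$.

Stages 1 and 2 extend Kuperberg's treatment of matrices with zero diagonal [7]. They were carried out independently by Garbali, de Gier, Mead and Wheeler [4], using shuffle products. A form of the multivariate Pfaffian without $q$, in coordinates different from ours, appears in the Littlewood identity of Fischer and Höngesberg [3].

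### What is new

We keep the strategy of symmetry followed by interpolation, due to Korepin [6], Izergin [5] and Kuperberg [7]. Lemma 2 below is an elementary form of the commutation argument of Baxter [1] and Sklyanin [8]. Proposition 3 corresponds, after a change of variables, to a case of [2, Theorem 5.7]. Both are proved here from scratch, using nothing beyond elementary properties of Pfaffians.

The new idea is to use $a$ and $b$ themselves as the weights. The resulting proof is simpler in three ways.

- **Stages 3 and 4 reduce to taking one coefficient.** There is no parameter $q$, no limit theorem and no Möbius substitution.
- **No integrability theorem is imported.** Symmetry follows from the identities (A) and (B) below. The diagonal needs no further identity, because its only nontrivial part is an ordinary column with variable $-1$.
- **One induction covers both parities.** It uses two specializations, each of which simply forces the first row. That two reductions should suffice is remarked in [2], after the proof of Theorem 5.7.

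Sections 2–5 prove Theorem 1. Section 6 is not needed for that proof. It derives a new formula, Theorem 4, for five statistics at once.

## 2. The weights

Put $\rho(z)=1-rz+z^2$. We use two identities:
$$b(x,z)\,a(y,z)-a(x,z)\,b(y,z)=(y-x)\,r\rho(z),\tag{A}$$
$$b(x,y)\,b(u,v)-b(x,v)\,b(u,y)=-(x-u)(y-v).\tag{B}$$
A function that is alternating in two variables and affine in each is a multiple of their difference. So it suffices to check (A) at $x=0$ and (B) at $x=y=0$, where both are immediate. Taking $y=1/z$ in (A) gives
$$r\rho(z)=-z\,b(1/z,z).\tag{1}$$

Let $h_{ij}=A_{i1}+\dots+A_{ij}$, with $h_{i0}=0$. A symmetric matrix is a DSASM exactly when all $h_{ij}$ lie in $\{0,1\}$ and all $h_{in}$ equal $1$. Thus each row carries a *bit*, which starts at $0$, flips at each nonzero entry, and ends at $1$.

For $i<j$, rows $i$ and $j$ arrive at their common entry $A_{ij}=A_{ji}$ with bits $h_{i,j-1}$ and $h_{j,i-1}$. If these bits differ, the entry must be zero. If they agree, then either the entry is zero or both bits flip. Assign weights as follows.

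| Position | Entry | Weight |
|---|---|---|
| $i<j$ | zero, bits agree | $a(x_i,x_j)$ |
| $i<j$ | zero, bits differ | $b(x_i,x_j)$ |
| $i<j$ | nonzero | $r$ |
| $i=j$ | zero | $1+x_i$ |
| $i=j$ | nonzero | $s$ |

The weight of $A$ is the product of these weights over $i\le j$, multiplied, for each $i$, by one factor $\rho(x_i)$ for every $-1$ in the whole of row $i$. Let $Z_n(x_1,\dots,x_n)$ be the total weight of all $n\times n$ DSASMs, with $Z_0=1$. Then $Z_n(0,\dots,0)=X_n(1)$.

The first row has a single nonzero entry, in column $k=T(A)$. It contributes
$$s\prod_{j>1}b(x_1,x_j)\quad(k=1),\qquad r(1+x_1)\prod_{1<j<k}a(x_1,x_j)\prod_{j>k}b(x_1,x_j)\quad(k>1).\tag{2}$$
No other factor involves $x_1$. In particular, $Z_n$ has degree at most $n-1$ in $x_1$.

## 3. Symmetry

**Lemma 2.** $Z_n$ is symmetric in $x_1,\dots,x_n$.

*Proof.* Let $\gamma_z=\sqrt{\rho(z)}$, a formal power series. A row with $k$ entries $-1$ has $2k+1$ nonzero entries. Hence multiplying $Z_n$ by $\prod_i\gamma_{x_i}$ amounts to dropping the factors $\rho$ and replacing the weights $r$ and $s$ by $r\gamma_{x_i}\gamma_{x_j}$ and $s\gamma_{x_i}$. We use these weights in this proof. They are unchanged when all bits are complemented.

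Fix $i$, write $x=x_i$ and $y=x_{i+1}$, and let $*$ denote the interchange of $x$ and $y$. Group the DSASMs according to their entries outside rows and columns $i,i+1$. Since row sums are $1$, within a group the bits $(h_{j,i-1},h_{j,i+1})$ of each other row $j$ are fixed, and so are the weights of the outside entries.

Read rows $i$ and $i+1$ together from left to right. Their two bits form one of the states $00,01,10,11$, which we list in this order. Up to a factor free of $x$ and $y$, the weight of a group is the $(00,11)$ entry of a product of $4\times4$ transition matrices. There is one matrix for each column $j\ne i,i+1$, and one for the diagonal $2\times2$ block.

Put
$$c=r\gamma_x\gamma_y,\quad d=y-x,\quad N=-x\,b(1/x,y),\quad C=\begin{pmatrix}c&d\\d&c\end{pmatrix},\quad U=\operatorname{diag}(N,C,N).$$
Call a $4\times4$ matrix $M$ *good* if $MU=UM^*$. Goodness is preserved by sums, products, and multiplication by scalars symmetric in $x,y$. It is also preserved by complementing all states, an operation we write as $M\mapsto\overline M$, because $\overline U=U$.

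Since $N\ne0$, the $(00,11)$ entry of a good matrix is symmetric in $x,y$. So it suffices to show that each transition matrix is good. For a column $j$, write $z=x_j$. By complementing, we may assume that the fixed bits of row $j$ are $(0,0)$ or $(0,1)$.

**Case 1: a column with fixed bits $(0,0)$.** Row $j$ meets row $i$ and then row $i+1$, and flips at both meetings or at neither. The transition matrix is
$$\operatorname{diag}\bigl(a(x,z)a(y,z),\;B,\;b(x,z)b(y,z)\bigr),\qquad B=\begin{pmatrix}a(x,z)b(y,z)&c\,r\rho(z)\\0&b(x,z)a(y,z)\end{pmatrix}.$$
It is good because, by (A),
$$BC-CB^*=c\,\bigl(d\,r\rho(z)+a(x,z)b(y,z)-b(x,z)a(y,z)\bigr)\operatorname{diag}(1,-1)=0.$$

**Case 2: a column with fixed bits $(0,1)$.** Row $j$ flips at exactly one meeting. The transition matrix is $r\gamma_zE(z)$, where, in blocks of sizes $1,2,1$,
$$E(z)=\begin{pmatrix}0&m(z)&0\\0&0&m^*(z)^{\mathsf T}\\0&0&0\end{pmatrix},\qquad m(z)=\bigl(a(x,z)\gamma_y,\ \ b(y,z)\gamma_x\bigr).$$
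Goodness of $E(z)$ amounts to the equation $m(z)C=Nm^*(z)$ and its image under $*$. Both sides of this equation are affine in $z$, so we check it at $z=1/x$ and $z=1/y$. Using (1),
$$\begin{aligned}x\,m(1/x)&=-\gamma_x\,(0,N),&x\,m^*(1/x)&=-\gamma_x\,(d,c),\\ y\,m(1/y)&=\gamma_y\,(d,-c),&y\,m^*(1/y)&=-\gamma_y\,(0,N^*).\end{aligned}$$
At $z=1/x$ the equation is now evident. At $z=1/y$ it says $c^2-NN^*=d^2$. By (1) and (B),
$$c^2-NN^*=xy\,\bigl(b(1/x,x)\,b(1/y,y)-b(1/x,y)\,b(1/y,x)\bigr)=(y-x)^2.$$
Thus $E(z)$ is good for every $z$.

**Case 3: the diagonal block.** Here we pass through $A_{ii}$, then $A_{i,i+1}$, then $A_{i+1,i+1}$. Split the transition matrix into its even and odd parts in $s$.

The even part preserves the sets $\{00,11\}$ and $\{01,10\}$. Each of its terms is $(1+x)(1+y)$ or $s^2\gamma_x\gamma_y$, times one of $a(x,y)$, $b(x,y)$, $c$. So its entries are symmetric in $x,y$. It is also invariant under complementing, so its middle block commutes with $C$. Hence it is good.

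In the odd part, the transitions from $00$ have weights
$$\begin{aligned}00\to01:&\quad s\,a(x,y)\,(1+x)\gamma_y,\\00\to10:&\quad s\bigl((1+y)b(x,y)+(1+x)r\rho(y)\bigr)\gamma_x=s\,a(x,y)\,b(y,-1)\gamma_x.\end{aligned}$$
The last equality is (A) with $(x,y,z)$ replaced by $(x,-1,y)$. These two weights form the vector $s\,a(x,y)\,m(-1)$. The transitions $01\to11$ and $10\to11$ have the same respective weights with $x$ and $y$ interchanged. The remaining four transitions are the complements of these. So the odd part equals
$$s\,a(x,y)\bigl(E(-1)+\overline{E(-1)}\bigr),$$
which is good by Case 2. ∎

## 4. The Pfaffian

Put
$$W_n=Z_n\prod_{i<j}\frac{x_j-x_i}{a(x_i,x_j)\,b(x_i,x_j)}.$$
Let $\Phi_n$ be the Pfaffian of the skew-symmetric matrix $\bigl(f(x_i,x_j)\bigr)_{i,j=1}^n$. When $n$ is odd, this matrix is first bordered by a last column $(s,\dots,s,0)^{\mathsf T}$ and the corresponding last row.

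**Proposition 3.** $W_n=\Phi_n$.

*Proof.* This is clear for $n=0,1$. Let $n\ge2$ and use induction. Both sides are alternating in $x_1,\dots,x_n$, the left side by Lemma 2.

Regard both sides as rational functions of $x_1$, with the other variables indeterminate. They are bounded at infinity, since $f(x_1,x_j)$ is bounded and $\deg_{x_1}Z_n\le n-1$. Their poles are at most simple, and lie among the $2(n-1)$ distinct roots of the $a(x_1,x_j)$ and $b(x_1,x_j)$, $j>1$.

*The poles at $b(x_1,x_j)=0$ cancel in $W_n-\Phi_n$.* By antisymmetry we may take $j=n$. When $b(x_1,x_n)=0$, formula (2) forces $A_{1n}=1$. The first and last rows and columns are then determined, and deleting them leaves an arbitrary DSASM of order $n-2$. Therefore
$$Z_n=r(1+x_1)(1+x_n)\,Z_{n-2}(x_2,\dots,x_{n-1})\prod_{1<k<n}a(x_1,x_k)\,a(x_k,x_n).$$
At the same point, (B) gives
$$b(x_1,x_k)\,b(x_k,x_n)=-(x_k-x_1)(x_n-x_k).$$
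So in $W_n$ the factors linking each $k$ to $1$ and $n$ multiply to $-1$. Hence $W_n$ has the same residue as
$$(-1)^nf(x_1,x_n)\,W_{n-2}(x_2,\dots,x_{n-1}).$$
The terms of $\Phi_n$ containing $f(x_1,x_n)$ sum to $(-1)^nf(x_1,x_n)\,\Phi_{n-2}(x_2,\dots,x_{n-1})$. The residues therefore agree by induction.

*The two sides agree at $x_1=-1$.* Here (2) forces $A_{11}=1$. Since $a(-1,x_j)=x_j+1$, we get $W_n=s\,W_{n-1}(x_2,\dots,x_n)$.

On the other side, $f(-1,x_j)=s^2$. For even $n$, the expansion of $\Phi_n$ along its first row is $s$ times the expansion of $\Phi_{n-1}$ along its border. For odd $n$, adding $s$ times the last row and column to the first turns the first row into $(0,\dots,0,s)$. In both cases $\Phi_n=s\,\Phi_{n-1}(x_2,\dots,x_n)$, and induction applies.

It follows that $(W_n-\Phi_n)\prod_{j>1}a(x_1,x_j)$ is a polynomial in $x_1$ of degree at most $n-1$. It vanishes at the $n$ points $-1,x_2,\dots,x_n$, so it is zero. ∎

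## 5. Proof of Theorem 1

For any power series $H(x_1,\dots,x_k)$,
$$[x_1^0x_2^1\cdots x_k^{k-1}]\ H\prod_{i<j\le k}(x_j-x_i)=H(0,\dots,0).\tag{3}$$
Indeed, the product is homogeneous and contains this monomial with coefficient $1$. In $\Phi_n$ such a coefficient can be taken entry by entry, because the factors in any one term of a Pfaffian involve disjoint sets of variables.

**(a)** Apply (3) with $k=n$ to Proposition 3. The left side gives $Z_n(0,\dots,0)=X_n(1)$. The right side gives the Pfaffian of $(f_{ij})_{0\le i,j\le n-1}$, bordered by $(s,0,\dots,0)$ if $n$ is odd. Expanding along the border proves the first formula.

At $r=s=1$,
$$f=\frac{2+uv}{1-uv}\cdot\frac{v-u}{1-u-v}=\sum_{k\ge0}(3-\delta_{k,0})(uv)^k\sum_{i+j>0}\frac{j-i}{i+j}\binom{i+j}{i}u^iv^j,$$
which gives the second formula.

**(b)** Set $x_n=v$, so that $b(0,v)=1-rv=1/t$, and apply (3) with $k=n-1$. By Lemma 2, the left side gives $(vt)^{n-1}Z_n(v,0,\dots,0)$.

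By (2), a matrix $A$ contributes $r^{R(A)}s^{S(A)}$ to $t^{n-1}Z_n(v,0,\dots,0)$ if $T(A)=1$, and $(1+v)\,r^{R(A)}s^{S(A)}t^{T(A)-1}$ otherwise. The contributions with $T(A)=1$ sum to $sX_{n-1}(1)$. Thus
$$t^{n-1}Z_n(v,0,\dots,0)=(1+v)\,X_n(t)/t-sv\,X_{n-1}(1).$$

For even $n$, the right side gives $\Pi_n(v)$. For odd $n$, the border entries become $s,0,\dots,0,s$. Expanding along the border and using (a) then gives $s\,\Pi_n(v)+sX_{n-1}(1)$. In both cases,
$$v^{n-1}\bigl((1+v)\,X_n(t)/t-sv\,X_{n-1}(1)\bigr)=s^\epsilon\,\Pi_n(v)+\epsilon s\,X_{n-1}(1).$$
Multiplying by $r^nt^{n+1}$ proves (b). ∎

**Explicit entries.** The statements in [2] also evaluate the entries for general $r,s,t$. This takes only geometric series. Expanding $1/b$ in powers of $uv/((1-ru)(1-rv))$ gives
$$\beta_{k,l}:=[u^kv^l]\,\frac1b=\sum_h\binom kh\binom lh r^{k+l-2h},$$
with $\beta_{k,l}=0$ if an index is negative. For $i<j$, writing $l=j-i+k$ in the sum, we obtain
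$$f_{ij}=s^2\delta_{i+1,j}+r\sum_{k=0}^i\bigl(\beta_{k,l-1}-\beta_{k-1,l}+\beta_{k,l-2}-\beta_{k-2,l}+\beta_{k-1,l-2}-\beta_{k-2,l-1}\bigr).$$
For the last column in (b), put $w=(t-1+r^2)/r$ and $\theta=t-1+rt$. Then $r(1+v)/b(u,v)=\theta/(1-wu)$. Also $(v-u)/(1-uv)=\sum_ke_ku^k$, where $e_0=v$ and $e_k=(v^2-1)v^{k-1}$ for $k\ge1$. Hence
$$f_i(v)=(s^2+\theta)\,e_i+\theta(1+w)\sum_{k=0}^{i-1}e_kw^{i-1-k}.$$

## 6. All five statistics

Let $S_\pm(A)$ count the diagonal entries equal to $\pm1$. Let $P(A)=\sum_{i<j}h_{j,i-1}h_{ij}$, which counts the zeros above the diagonal at which both arriving bits are $1$. This is the number of strictly upper triangular inversions defined in [2, §10]. Put $Y_0=1$ and
$$Y_n(t)=\sum_{A\in\mathrm{DSASM}(n)}p^{P(A)}r^{R(A)}s_+^{S_+(A)}s_-^{S_-(A)}t^{T(A)}.$$
Formulae for the cases $t=1$ and $s_+=s_-$ are stated in [2, Theorems 10.1 and 10.2], with the details of the proofs omitted. The general case is left open there.

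Let $g_\pm(u)=s_\pm-s_\mp u$ and
$$F(u,v)=\frac{v-u}{1-uv}\left(g_+(u)g_+(v)+\frac{r(1-u^2)(1-v^2)}{(1-ru)(1-rv)-puv}\right).$$

**Theorem 4.** For $n\ge1$ and $v=(t-1)/(rt)$,
$$v^{n-1}\left(\frac{1-v^2}{t}\,Y_n(t)-v\,g_-(v)\,Y_{n-1}(1)\right)=\operatorname*{Pf}_{0\le i<j\le n-1+\epsilon}\left(\begin{cases}[u^iz^j]F(u,z),&j\le n-2,\\ [u^i]F(u,v),&j=n-1,\\ [u^i]g_+(u),&j=n,\ i\le n-2,\\ g_+(v),&j=n,\ i=n-1\end{cases}\right).$$

*Proof.* We follow Sections 2–5 and give every change.

**Weights.** Let $\pi=\sqrt p$, and redefine
$$a(u,v)=\pi(1-uv),\quad b(u,v)=(1-ru)(1-rv)-puv,\quad r\rho(z)=r-(1+r^2-p)z+rz^2.$$
The right sides of (A) and (B) acquire factors $\pi$ and $p$ respectively, and (1) is unchanged. Give a diagonal entry $0$ the weight $1-x_i^2$, and a diagonal entry $\pm1$ the weight $g_\pm(x_i)$.

For $i<j$, the number $h_{j,i-1}+h_{ij}$ is $0$ or $2$ at positions of weight $a$, and $1$ elsewhere. We have $\sum_ih_{ij}=j$, and $\sum_i(h_{i,i-1}+h_{ii})$ is the sum of all entries of $A$, namely $n$. Therefore
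$$\sum_{i<j}(h_{j,i-1}+h_{ij})=\binom{n+1}2-n=\binom n2.$$
So the values $0$ and $2$ occur equally often, and exactly $2P(A)$ positions have weight $a$. The factors $\pi$ thus contribute $p^{P(A)}$.

**Symmetry.** Take $d=\pi(y-x)$. Cases 1 and 2 go through as before. In Case 3, split the matrix according to the parity of the degree in $(s_+,s_-)$.

The even part again has symmetric corner entries. With $a$ and $b$ evaluated at $(x,y)$, its middle block is
$$B=(1-x^2)(1-y^2)\,b\,I+\gamma_x\gamma_y\begin{pmatrix}c\,g_+(x)g_+(y)&a\,g_+(x)g_-(y)\\a\,g_-(x)g_+(y)&c\,g_-(x)g_-(y)\end{pmatrix}.$$
Since $B^*=B^{\mathsf T}$, goodness means $d(B_{11}-B_{22})=c(B_{21}-B_{12})$. Both sides equal $\gamma_x\gamma_y\,cd\,(1-xy)(s_+^2-s_-^2)$.

The odd part is linear in $(s_+,s_-)$, so it suffices to take $(s_+,s_-)=(1,\eta)$ with $\eta=\pm1$. Then $g_+(u)=1-\eta u$ and $g_-=\eta g_+$. After removing the symmetric factor $g_+(x)g_+(y)$, the weights of $00\to01$ and $00\to10$ form the vector
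$$\Bigl((1+\eta x)\,a\,\gamma_y,\ \ \bigl((1+\eta y)\,b+(\eta+x)\,r\rho(y)\bigr)\gamma_x\Bigr)=(1-xy)\,m(-\eta),$$
by (A) at $(x,-\eta,y)$. The weights of $01\to11$ and $10\to11$ are again their images under $*$. Complementing interchanges $g_+$ and $g_-$, and so multiplies these weights by $\eta$. The odd part is therefore a symmetric multiple of $E(-\eta)+\eta\,\overline{E(-\eta)}$, which is good.

**The Pfaffian.** Put
$$W_n=Z_n\prod_{i<j}\frac{x_j-x_i}{(1-x_ix_j)\,b(x_i,x_j)},$$
and define $\Phi_n$ using the entries $F(x_i,x_j)$ and the border entries $g_+(x_i)$. The poles at $b(x_1,x_n)=0$ cancel as before, since the factor $\pi^2$ in $a(x_1,x_k)a(x_k,x_n)$ cancels the factor $p$ in (B).

Both sides are now $O(x_1)$ at infinity, so we need one more zero. At each of the two points $x_1=\eta=\pm1$, the entry $A_{11}$ is forced to be $1$. This gives
$$W_n=(-\eta)^{n-1}g_+(\eta)\,W_{n-1}(x_2,\dots,x_n).$$
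Since $F(\eta,x_j)=-\eta\,g_+(\eta)g_+(x_j)$, the same relation holds for $\Phi_n$. For even $n$, expand along the first row. For odd $n$, first add $-\eta\,g_+(\eta)$ times the last row and column to the first. Hence $W_n=\Phi_n$ by induction.

**Coefficients.** Inspecting the first row as in Section 5 gives
$$t^{n-1}Z_n(v,0,\dots,0)=g_+(v)\,Y_{n-1}(1)+(1-v^2)\bigl(Y_n(t)/t-s_+Y_{n-1}(1)\bigr).$$
Moreover $g_+(v)-s_+(1-v^2)=-v\,g_-(v)$. Applying (3) to $W_n=\Phi_n$, with $k=n-1$ and $x_n=v$, proves the theorem. ∎

Taking the coefficient of $v^{n-1}$ in Theorem 4, and expanding along the border when $n$ is odd, gives [2, Theorem 10.1]. When $s_+=s_-$, dividing $W_n=\Phi_n$ by $\prod_i(1-x_i)$ and proceeding as in Section 5 gives [2, Theorem 10.2].
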